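\documentclass{article}
\usepackage[margin=1.35in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbox}{\operatorname{box}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\FillNotches}{\textsc{FillNotches}}

\title{A Short Proof of Universal In-Place Reconfiguration\\
for Sliding Cubes in a Quadratic Number of Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the sliding cube model, $n$ lattice cubes move one at a time over each other's faces, and the cubes that stand still must remain face-connected. Abel, Akitaya, Kominers, Korman, and Stock proved that every connected shape can be turned into every other one with $O(n^2)$ moves.

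We give a short, self-contained proof of their theorem. We fix a root cube and repeatedly cut the deepest corner that can be cut on a shortest path to the root. This lowers the sum of the path lengths, and when no such corner is left the shape is a staircase. The argument uses no topology, recursion, or helper cubes. It shows that $4n(n-1)$ moves suffice for any two overlapping configurations, in every dimension $d\ge2$, and the resulting reconfiguration is \emph{in-place}.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{modular robot} is built from identical units, called \emph{modules}, and changes its shape by moving them over one another. The first question about a model of such robots is whether it is \emph{universal}: can every connected arrangement be turned into every other arrangement of the same size, and how many moves does this take? We study the \emph{sliding cube model} of Fitch, Butler, and Rus~\cite{FBR}, in which the modules are lattice cubes that travel along flat surfaces and around corners.

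In the plane, Dumitrescu and Pach~\cite{DP} proved universality with $O(n^2)$ moves. That many are needed just to turn a horizontal line into a vertical one. Moreno and Sacrist\'an~\cite{MS} obtained an \emph{in-place} version, which keeps all modules but one inside the bounding boxes of the input. Akitaya et al.~\cite{squares} then bounded the number of moves in terms of the perimeters of these boxes.

Three dimensions are harder, because it can happen that no module on the outer boundary is able to move~\cite{hiding}. Abel, Akitaya, Kominers, Korman, and Stock~\cite{AAKKS}, extending a preprint of Abel and Kominers~\cite{AK}, proved the $O(n^2)$ bound in every fixed dimension by freeing an outer module through recursive rearrangements of the interior. Their proof combines a description of the cut modules on the outer boundary, a parity argument for the connectivity of that boundary, a rerouting lemma, and an amortized count over the nested recursive calls. A second algorithm, built on a scaffold, makes the result in-place.

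Independently, Kostitsyna et al.~\cite{KOPPSS} showed how to compact a configuration with a number of moves proportional to the sum of its coordinates. They decrease a weighted coordinate sum through a case analysis of operations on pillars of modules and on components of the bottom layer. Akitaya, Korman, and Stock~\cite{AKS} obtained a bound of the same type for universal reconfiguration in three dimensions, using six helper modules supplied by the procedure of~\cite{AAKKS}. Recent work on parallel moves~\cite{parallel} also builds on that procedure.

\paragraph*{Contribution}
We reprove the main theorem of~\cite{AAKKS} from the definitions, with an explicit constant that does not depend on the dimension (Theorem~\ref{thm:main}). Section~\ref{sec:def} fixes the model and Section~\ref{sec:framework} contains the four lemmas on which the proof rests. Section~\ref{sec:algorithm} assembles them, and Section~\ref{sec:inplace} observes that the same algorithm is in-place. We do not recover the finer, input-sensitive bounds of~\cite{AAKKS,KOPPSS,AKS}.

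The outline is borrowed. Meeting in a canonical form goes back at least to~\cite{DP}. Compact configurations as a goal, and a potential that pays for the moves, are used in~\cite{KOPPSS}, which is the closest earlier work. The plan of compacting both inputs and then passing between the two compact shapes appears in~\cite{AKS}, and we claim no novelty for that last step. Modules that travel along a rooted spanning tree occur in the planar algorithms of Hurtado et al.~\cite{HMRS}. What is new, to our knowledge, is the compaction itself (Lemmas~\ref{lem:notch} and~\ref{lem:compact}). We measure distance to a root \emph{inside the configuration} instead of in space. A single extremal choice then yields both a module that is safe to remove and an empty corridor for it to follow.

\section{Preliminaries: The Sliding Cube Model}\label{sec:def}

Fix $d\ge2$ and identify the \emph{cells} of the cubic lattice with the points of $\Z^d$. A \emph{direction} is one of the vectors $\pm e_1,\dots,\pm e_d$, and two cells are \emph{adjacent} if they differ by a direction. A \emph{unit square} consists of four cells $a$, $a+u$, $a+u+v$, $a+v$, where $u$ and $v$ are perpendicular directions. We write $\dist$ for the $\ell_1$-distance between cells or sets of cells; the words \emph{closer} and \emph{farther} refer to it. The bounding box $\bbox(X)$ is the smallest axis-parallel box of cells containing $X$, and $\bbox(a,b)$ stands for $\bbox(\{a,b\})$.

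An (unlabeled) \emph{configuration} is a finite nonempty set $C$ of cells. Its cells are \emph{occupied}, and we also call them \emph{modules}; all other cells are \emph{empty}. We call $C$ \emph{connected} if its adjacency graph $G_C$ is connected.

A \emph{sliding move} relocates one module while the others are \emph{stationary}. Let $a,b,c,e$ be the cells of a unit square in cyclic order, with the moving module at $a$. There are two kinds of move:
\begin{itemize}
\item If $b$ is empty and $c,e$ are occupied, the module may \emph{slide} to $b$.
\item If $b,c$ are empty and $e$ is occupied, the module may \emph{rotate} about $e$ to $c$.
\end{itemize}
In both cases the stationary modules must form a connected configuration. This is the model of~\cite{AAKKS}. The reverse of a move is again a move, with the same stationary modules.

\section{Reconfiguration Framework}\label{sec:framework}

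Our goal is the following form of Theorem~1 of~\cite{AAKKS}.

\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be connected configurations of $n\ge2$ modules in $\Z^d$, where $d\ge2$, and let $\Delta=\dist(C,C')$. Then $C$ can be reconfigured into $C'$ with at most $4n(n-1+\Delta)$ sliding moves.
\end{theorem}

The bound is $O(n^2)$ whenever $\Delta=O(n)$, and $4n(n-1)$ moves always suffice to reach a translate of $C'$. The statement in~\cite{AAKKS} leaves the relative placement of $C$ and $C'$ implicit. A term of order $n\Delta$ is unavoidable, since every module must travel a distance of at least $\Delta$ and a move covers at most $2$.

The proof passes through configurations of the following kind.

\begin{definition}
A configuration $C$ is \emph{compact at} a cell $s$ if $\bbox(s,x)\subseteq C$ for every $x\in C$.
\end{definition}

Such a configuration is connected, and the distance in $G_C$ from $s$ to a module $x$ equals $\dist(s,x)$.

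\subsection{Structural Properties}\label{sec:structure}

Let $C$ be a connected configuration of $n$ modules, one of which is chosen as the \emph{root} $s$. The \emph{depth} $\delta(x)$ of a module $x$ is its distance from $s$ in $G_C$. The lattice is bipartite, so the depths of two adjacent modules differ by exactly $1$. We call the shallower one a \emph{parent} of the deeper one, and the deeper one a \emph{child} of the shallower one. Every module other than $s$ has at least one parent. Our \emph{potential} is
\[
\Phi=\sum_{x\in C}\delta(x).
\]
The $i$-th smallest depth is at most $i-1$, so $0\le\Phi\le\binom n2$.

\begin{definition}
A \emph{notch} is a triple of modules $(g,p,x)$ such that $g$ is a parent of $p$, $p$ is a parent of $x$, the directions $g-p$ and $x-p$ are perpendicular, and the fourth cell $g+x-p$ of their unit square is empty. The \emph{depth} of the notch is $\delta(x)$.
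\end{definition}

Sliding $x$ into the empty cell would reduce its depth, but other modules may depend on $x$. The next lemma shows that at a deepest notch some module can always fill the cell.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\foreach \i in {0,...,4} {\draw[fill=black!10] (\i,2) rectangle ++(1,1);}
\foreach \i in {0,...,3} {
  \draw[fill=black!10] (\i,1) rectangle ++(1,1);
  \node at (\i+0.5,1.5) {$x_{\i}$};}
\draw[fill=black!40] (4,1) rectangle ++(1,1);
\node at (4.5,1.5) {$x_4$};
\draw[fill=black!10] (0,0) rectangle ++(1,1);
\node at (0.5,0.5) {$g$};
\foreach \i in {1,...,4} {\draw[dashed] (\i,0) rectangle ++(1,1);}
\draw[->,thick,rounded corners] (4.5,1.2) -- (4.5,0.5) -- (1.5,0.5);
\draw[->] (6,2) -- (7,2) node[right] {$v$};
\draw[->] (6,2) -- (6,1) node[below] {$u$};
\end{tikzpicture}
\caption{Lemma~\ref{lem:notch} with $k=4$. The dashed cells are empty, and the dark module fills the notch $(g,x_0,x_1)$.}
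\label{fig:notch}
\end{figure}

\begin{lemma}\label{lem:notch}
If $C$ has a notch, then there is a nonempty sequence of moves that leaves the root in place, stays inside $\bbox(C)$, and decreases $\Phi$ by at least the number of moves.
\end{lemma}

\begin{proof}
Let $(g,p,x)$ be a deepest notch. Put $u=g-p$, $v=x-p$, and $x_i=p+iv$, so that $x_0=p$, $x_1=x$, and $x_1+u$ is empty (Figure~\ref{fig:notch}). Let $k\ge1$ be the largest integer such that, for all $2\le i\le k$, the cell $x_i$ is a module whose only parent is $x_{i-1}$. Then $\delta(x_i)=\delta(p)+i$ for $0\le i\le k$. For $1\le i\le k$ and every direction $w$ perpendicular to $v$, we have:
\begin{equation}\label{eq:side}
\text{if $x_i+w$ is a child of $x_i$, then $x_{i-1}+w$ is a parent of $x_i+w$.}\tag{$*$}
\end{equation}
Indeed, $x_{i-1}+w$ is occupied, since otherwise $(x_{i-1},x_i,x_i+w)$ would be a deeper notch. Being adjacent to $x_{i-1}$, it has depth at most $\delta(x_i)$, which is less than $\delta(x_i+w)$.

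\emph{The cells $x_1+u,\dots,x_k+u$ are empty.} Otherwise, let $x_i+u$ be the first one that is occupied; then $i\ge2$. The only parent of $x_i$ is $x_{i-1}$, so $x_i+u$ is a child of $x_i$. By~\eqref{eq:side}, $x_{i-1}+u$ is occupied too, a contradiction.

\emph{Removing $x_k$ preserves connectivity and all other depths.} Every child of $x_k$ has a second parent. For the child $x_{k+1}$, if there is one, this follows from the maximality of $k$, and for all other children it follows from~\eqref{eq:side}. So every module other than $x_k$ can reach the root by following parents and avoiding $x_k$.

Now move $x_k$ to $x_1+u$. If $k=1$, this is one slide along $p$ and $g$. If $k\ge2$, rotate about $x_{k-1}$ to $x_{k-1}+u$ and then slide $k-2$ times along $x_{k-1},\dots,x_1$. In at most $k$ moves the module has become adjacent to $g$, so its depth has dropped from $\delta(p)+k$ to at most $\delta(p)$. No other depth has increased. Finally, each cell $x_i+u$ lies in $\bbox(g,x_i)\subseteq\bbox(C)$.
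\end{proof}

\begin{lemma}\label{lem:compact}
If $C$ has no notch, then $C$ is compact at its root $s$.
\end{lemma}

\begin{proof}
Write a shortest path in $G_C$ from $s$ to a module $x$ as a sequence of steps, each of which is a direction. Two consecutive steps cannot be opposite, so they are equal or perpendicular. If they are perpendicular, then the fourth cell of their unit square is occupied, because there is no notch. Thus exchanging two consecutive steps always gives another shortest path in $G_C$, and by repetition so does every reordering of the steps. In particular no two steps are opposite, as some reordering would make them consecutive. Hence every cell of $\bbox(s,x)$ lies on one of the reordered paths, and is occupied.
\end{proof}

\subsection{Reconfiguring between Compact Configurations}\label{sec:between}

A compact configuration is a staircase that rises toward each coordinate axis, so a module can simply climb it.

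\begin{lemma}\label{lem:walk}
Let $|E|=n-1$ and $a,b\notin E$. If $E$, $E\cup\{a\}$, and $E\cup\{b\}$ are compact at $s$, then a module can travel from $a$ to $b$ in at most $3n$ moves while $E$ is stationary.
\end{lemma}

\begin{proof}
Since $E$ is connected, only the local conditions on the moves need checking. Take $s$ as the origin. For a direction $u$, let $t_u$ be the first of the cells $u,2u,3u,\dots$ that is not in $E$. Note that $E\cup\{t_u\}$ is compact. We claim that if $c\notin E$, the set $E\cup\{c\}$ is compact, and $c\cdot u\ge0$, then a module can travel from $c$ to $t_u$ in at most $n$ moves.

Regard $u$ as pointing up. Let $q_0$ be the projection of $c$ to the hyperplane $u^\perp$, and let $q_0,q_1,\dots,q_m=0$ be a shortest lattice path. Let $h_i\ge0$ be the least integer with $q_i+h_iu\notin E$; we call it the height of column $i$. Because $E$ is compact, no cell above $q_i+h_iu$ is in $E$, and $h_0\le h_1\le\dots\le h_m$. Because $E\cup\{c\}$ is compact, $c=q_0+h_0u$, and $h_i\ge1$ for $i\ge1$.

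The module goes from $q_i+h_iu$ to $q_{i+1}+h_{i+1}u$ as follows. If $h_{i+1}=h_i$, it slides once across the tops of the two columns. Otherwise it slides $h_{i+1}-h_i-1$ times up the side of column $i+1$ and rotates onto its top. It thus reaches $h_mu=t_u$ in at most $m+h_m$ moves. The cells $q_0,\dots,q_{m-1}$ and $0,u,\dots,(h_m-1)u$ are distinct and lie in $E\cup\{c\}$, so $m+h_m\le n$. This proves the claim.

Choose $u\in\{\pm e_1\}$ with $a\cdot u\ge0$ and $w\in\{\pm e_2\}$ with $b\cdot w\ge0$. Since $t_u\cdot w=0$, the claim gives routes from $a$ to $t_u$, from $t_u$ to $t_w$, and from $b$ to $t_w$. Follow the first two, and then the third in reverse.
\end{proof}

\begin{lemma}\label{lem:between}
If $D$ and $D'$ have $n$ modules each and are compact at the same cell $s$, then $D$ can be reconfigured into $D'$ in at most $3n(n-1)$ moves, with all stationary modules in $D\cup D'$.
\end{lemma}

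\begin{proof}
Suppose $D\ne D'$. Let $a$ be a cell of $D\setminus D'$ farthest from $s$, let $b$ be a cell of $D'\setminus D$ closest to $s$, and put $E=D\setminus\{a\}$. If $a\in\bbox(s,y)$ for some $y\in E$, then $y\notin D'$ and $y$ is farther from $s$ than $a$, which is impossible. So $E$ is compact. Every cell of $\bbox(s,b)$ other than $b$ lies in $D'$ and is closer to $s$ than $b$, so it lies in $D\cap D'\subseteq E$. So $E\cup\{b\}$ is compact too. Move $a$ to $b$ by Lemma~\ref{lem:walk} and repeat. Since $s\in D\cap D'$, there are at most $n-1$ rounds.
\end{proof}

The case $\Delta=0$ of Theorem~\ref{thm:main} is now proved. Root $C$ and $C'$ at a common cell, compact each in at most $\binom n2$ moves by Lemmas~\ref{lem:notch} and~\ref{lem:compact}, and join the results by Lemma~\ref{lem:between}.

\section{\texorpdfstring{\FillNotches}{FillNotches}-based Algorithm}\label{sec:algorithm}

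To handle configurations that do not overlap, we let the root walk to a prescribed cell $o$, compacting after each step. This is Algorithm~\ref{alg:fill}.

\begin{algorithm}[ht]
\caption{$\FillNotches(C,o)$: make $C$ compact at the cell $o$.}
\label{alg:fill}
\begin{algorithmic}[1]
\STATE Let the root $s$ be a module closest to $o$.
\LOOP
  \STATE While there is a notch, apply Lemma~\ref{lem:notch}.\label{line:fill}
  \STATE If $s=o$, stop.
  \STATE Let $t$ be a cell adjacent to $s$ and closer to $o$.
  \STATE If $t$ is empty, move a module farthest from $s$ to $t$ by Lemma~\ref{lem:walk}.\label{line:walk}
  \STATE Make $t$ the root $s$.\label{line:root}
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm Analysis}

\begin{lemma}\label{lem:analysis}
Let $C$ be a connected configuration of $n\ge2$ modules and let $\ell=\dist(o,C)$. Then $\FillNotches(C,o)$ reaches a configuration that is compact at $o$ in at most $\binom n2+4n\ell$ moves. This configuration, and the stationary modules of every move, lie in $\bbox(C\cup\{o\})$.
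\end{lemma}

\begin{proof}
After line~\ref{line:fill} the configuration is compact at $s$, by Lemma~\ref{lem:compact}. It stays compact when a module farthest from $s$ is removed, and again when the neighbor $t$ of $s$ is added. So Lemma~\ref{lem:walk} applies in line~\ref{line:walk}. That line uses at most $3n$ moves and does not increase $\Phi$, because depth equals distance from $s$ before and after it. Line~\ref{line:root} increases each depth by at most $1$, and hence $\Phi$ by at most $n$.

The root takes $\ell$ steps. By Lemma~\ref{lem:notch}, all executions of line~\ref{line:fill} together use at most $\binom n2+n\ell$ moves, and those of line~\ref{line:walk} use at most $3n\ell$. Line~\ref{line:fill} never leaves the current bounding box, and line~\ref{line:walk} moves a single module, which ends at $t\in\bbox(s,o)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
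Let $o$ be a cell of $C'$ closest to $C$. By Lemma~\ref{lem:analysis}, we can reconfigure $C$ and $C'$ into configurations $D$ and $D'$ that are compact at $o$. Go from $C$ to $D$, then to $D'$ by Lemma~\ref{lem:between}, and then to $C'$ by reversing its sequence. The number of moves is at most
\[
\binom n2+4n\Delta+3n(n-1)+\binom n2=4n(n-1+\Delta).\qedhere
\]
\end{proof}

\section{Bounded-Space Reconfiguration}\label{sec:inplace}

A reconfiguration of $C$ into $C'$ is \emph{in-place} if the stationary modules of every move lie in $\bbox(C)\cup\bbox(C')$. The moving module is then within distance $1$ of this set before and after each move. No new algorithm is needed to achieve this.

\begin{theorem}\label{thm:inplace}
Let $C$ and $C'$ be connected configurations of $n\ge2$ modules whose bounding boxes share a cell. Then $C$ can be reconfigured into $C'$ in-place with at most $12n(n-1)$ sliding moves.
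\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with $o\in\bbox(C)\cap\bbox(C')$. By Lemmas~\ref{lem:between} and~\ref{lem:analysis}, the sequence is in-place. If $\bbox(C)$ is $b_i$ cells long in direction $e_i$, then a spanning tree of $G_C$ has at least $b_i-1$ edges parallel to $e_i$. Hence $\dist(o,C)\le\sum_i(b_i-1)\le n-1$, and likewise for $C'$. The number of moves is at most $2\binom n2+8n(n-1)+3n(n-1)=12n(n-1)$.
\end{proof}

If the two boxes are disjoint, the sequence of Theorem~\ref{thm:main} still keeps all stationary modules in $\bbox(C\cup C')$.

\section{Conclusions and Future Work}

Universal reconfiguration of sliding cubes follows from one rule, filling a deepest notch, together with a walk on a staircase. The proof suggests some questions:
\begin{itemize}
\item We charge each move to a unit of depth, and depth can be much larger than distance in space. Does the same rule, or a small variation of it, achieve the input-sensitive bounds of~\cite{KOPPSS,AKS}?
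\item Lemma~\ref{lem:notch} only uses the absence of deeper notches along one straight run of modules. Can many notches be filled at once, giving a simple parallel or distributed algorithm?
\item What is the smallest $\gamma$ such that $(\gamma+o(1))n^2$ moves suffice for all overlapping configurations? Theorem~\ref{thm:main} gives $\gamma\le4$ in every dimension.
\end{itemize}

\end{document}
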